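\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\mach}{\mathcal{T}}

\begin{document}

\title[Prefix-Closed Normal Forms in Automatic Monoids]{Prefix-Closed Normal Forms in\\ Automatic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider whether the normal forms of an automatic monoid can be chosen to
be closed under prefixes. We construct an automatic monoid which has no
prefix-closed automatic structure, with or without uniqueness, over any finite
generating set. This answers a question of Otto, Sattler-Klein and Madlener,
and shows that an automatic monoid need not be prefix-automatic in the sense
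of Silva and Steinberg. On the other hand, we show that every prefix-automatic
monoid has an automatic structure which is both prefix-closed and a
cross-section. Finally, we show that no algorithm can tell from an automatic
structure whether the monoid has these equivalent properties.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{automatic structure} describes a group by a regular language of
normal forms, together with finite automata which recognise how normal forms
change under right multiplication \cite{Epstein92}. The definition also makes
sense for monoids and semigroups, and the basic theory in that setting was
developed by Campbell, Robertson, Ru\v{s}kuc and Thomas \cite{Campbell01}.

One would like each element to have only one normal form, and each prefix of a
normal form to be a normal form. In a group either property can be arranged on
its own; whether both can be arranged at once was asked in \cite{Epstein92}
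(see also \cite{Rees22}). In a monoid uniqueness can still be arranged, but
the argument for prefix closure depends on cancellation. In 1998, Otto,
Sattler-Klein and Madlener \cite{OSKM98} asked whether every automatic monoid
has an automatic structure whose language is a prefix-closed cross-section.
This is the second half of Problem~91 in the RTA list of open problems
\cite{RTA}, and Otto \cite{Otto99} related it to presentations by convergent
prefix-rewriting systems. Silva and Steinberg \cite{Silva04} introduced a
formally weaker condition, \textit{prefix-automaticity}, for their geometric
study of automatic monoids. Whether every automatic monoid satisfies even this
condition has remained open.

The aim of this paper is to settle both questions. Our starting point is an
idea of Kambites and Otto \cite{Kambites05}, who proved that right
invertibility in automatic monoids is undecidable by making right
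multiplication by one generator perform one step of a Turing machine. A finite
automaton can check a single step, although it cannot follow a whole
computation. We use the same device, but conceal the computation. Our normal
forms let a machine run while they spell out a counter, then discard the
result and spell out a configuration directly. The computation is therefore
visible only in their proper prefixes.

After fixing definitions in Section~\ref{sec_foundations}, we carry out this
construction in Section~\ref{sec_monoid}. In Section~\ref{sec_failure} we show
that, for a suitable machine, no choice of generators and normal forms can
keep the computation out of the prefixes; so both questions have negative
answers. In Section~\ref{sec_positive}, by contrast, we prove that a monoid
has a prefix-closed automatic cross-section exactly if it is prefix-automatic.
In particular, every right cancellative automatic monoid has one. Finally, in
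Section~\ref{sec_undec}, we show that the property is undecidable. We do not
address the first half of Problem~91, which concerns finite convergent
presentations of automatic groups.

\section{Foundations}\label{sec_foundations}

In this section we collect the facts about automata which we shall need, and
define the properties to be studied. All alphabets are finite. We write
$\epsilon$ for the empty word, $\BN_0$ for the set of non-negative integers,
and $\Pre(L)$ for the set of prefixes of words in a language $L$.

\subsection{Synchronous relations}

A tuple of words can be read as one word of tuples, by padding the shorter
words on the right with a new symbol. A relation on words is
\textit{synchronous} if the resulting language is regular. Examples include
the prefix, lexicographic and shortlex orders, equality of length, and the
operation of attaching a fixed word at either end of a word.

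For $N \geq 1$, let $\beta_N(w)$ be the result of cutting $w$ from the left
into blocks of length $N$, the last of which may be shorter, and regarding
each block as a single letter.

\begin{proposition}\label{prop_standard}
\
\begin{itemize}
\item[(i)] A relation defined by a first-order formula from synchronous
relations is synchronous, and an automaton for it can be computed. In
particular, a language so defined is regular.
\item[(ii)] If $R$ is synchronous and for each $u$ there are only finitely
many $v$ with $(u,v) \in R$, then there is an $\ell \geq 1$ such that
$|v| < |u| + \ell$ for all $(u,v) \in R$.
\item[(iii)] If $R$ is synchronous, then so is
$\lbrace (\beta_N(u), \beta_N(v)) \mid (u,v) \in R \rbrace$.
\item[(iv)] A language is regular exactly if it is definable in monadic
second-order logic on the positions of a word.
\end{itemize}
\end{proposition}
\begin{proof}
For (i) see \cite[Section~1.4]{Epstein92}; part (iv) is B\"uchi's theorem
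\cite{Buchi60}. For (ii), let $\ell$ be the number of states of an automaton
for $R$. If $|v| \geq |u| + \ell$, then we can pump the part of $v$ which is
read against padding. For (iii), let the automaton make $N$ moves at a time.
\end{proof}

We shall use part (i) freely.

\subsection{Automatic structures and prefixes}

Let $M$ be a monoid, and let $w \mapsto \overline{w}$ be a morphism from $A^*$
onto $M$. For $L \subseteq A^*$ and $m \in M$, put
$$L_m = \lbrace (u,v) \in L \times L \mid \overline{u}\, m = \overline{v} \rbrace,$$
and write $L_=$ for $L_1$. The pair $(A,L)$ is an \textit{automatic structure}
for $M$ if $L$ is a regular language mapping onto $M$, and the relations $L_=$
and $L_{\overline{y}}$ for $y \in A$ are synchronous. By composing these
relations, we see that $L_m$ is then synchronous for every $m \in M$.

The structure is a \textit{cross-section} if $L$ maps bijectively onto $M$,
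and is \textit{prefix-closed} if $\Pre(L) = L$. Following \cite{Silva04}, it
is \textit{prefix-automatic} if the relation
$$L'_= = \lbrace (u,v) \in \Pre(L) \times L \mid \overline{u} = \overline{v} \rbrace$$
is synchronous. A monoid is called automatic or prefix-automatic if it has
such a structure over some finite generating set. Clearly a prefix-closed
automatic structure is prefix-automatic. The converse at the level of monoids
is essentially in \cite{Silva04}; we need it in the following form.

\begin{proposition}\label{prop_bounded}
A prefix-automatic monoid has a prefix-closed automatic structure $(A,P)$ in
which the number of representatives of an element is bounded by a constant.
\end{proposition}
\begin{proof}
Let $(A,L)$ be a prefix-automatic structure. The set $K$ of words which are
shortlex least among the representatives in $L$ of their elements is regular.
Put $P = \Pre(K)$. For $u,v \in P$ we have $\overline{u}\,m = \overline{v}$
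exactly if there is a pair $(u',v') \in L_m$ with $(u,u') \in L'_=$ and
$(v,v') \in L'_=$. Hence $(A,P)$ is an automatic structure.

Suppose that $u, v \in P$ represent the same element, and lead to the same
state of a deterministic automaton for $K$. Choose $w$ with $uw \in K$. Then
$vw \in K$ represents the same element as $uw$, so $u = v$. Thus no element
has more representatives than the automaton has states.
\end{proof}

\section{A monoid which conceals a computation}\label{sec_monoid}

In this section we associate an automatic monoid to any machine whose single
steps can be checked by a finite automaton. By a \textit{machine} we mean a
triple $\mach = (C, \tau, c_0)$, where $C$ is a regular language over an
alphabet $\Gamma$, the map $\tau : C \to C$ has a synchronous graph, and
$c_0 \in C$.

Let $A = \Gamma \cup \lbrace s, a, \#, d, t \rbrace$, where the last five
letters are new. Let $X$ be the set consisting of
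\begin{itemize}
\item the \textit{running states} $(k,m,c)$, where $k,m \in \BN_0$ and $c \in C$;
\item the \textit{loading states} $[k,m,u]$, where $k,m \in \BN_0$ and $u \in \Gamma^*$;
\item two further elements $\top$ and $\bot$.
\end{itemize}
We call $k$ the \textit{credit} and $m$ the \textit{height} of a running or
loading state. The free monoid $A^*$ acts on $X$ on the right by the rules
$$
\begin{array}{lrcll}
{\rm (1)}\quad & (k,0,c_0) \cdot s & = & (k+1,0,c_0),\\
{\rm (2)} & (k,m,c) \cdot a & = & (k,m+1,\tau(c)),\\
{\rm (3)} & (k,m,c) \cdot \# & = & [k,m,\epsilon],\\
{\rm (4)} & [k,m,u] \cdot g & = & [k,m,ug] & \mbox{for } g \in \Gamma,\\
{\rm (5)} & [k+1,m,c] \cdot d & = & (k,m,c) & \mbox{for } c \in C,\\
{\rm (6)} & (k,m,c) \cdot t & = & \top & \mbox{if $|c|$ is even},
\end{array}
$$
with $x \cdot y = \bot$ for all other $x \in X$ and $y \in A$.

Thus $a$ is the clock letter, and it is also the only letter which raises the
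height. The word $\# c d$ replaces the current configuration by $c$, at the
cost of one credit. Credit can be acquired only at height zero.

We adjoin $X$ to $A^*$ in the usual way. Let $M_\mach$ be the disjoint union
$A^* \cup X$, with the product extending concatenation in $A^*$ and given by
$$xw = x \cdot w \quad \text{and} \quad nx = x
\qquad (x \in X,\ w \in A^*,\ n \in M_\mach).$$
This product is associative. Indeed, if one of three factors lies in $X$, then
both bracketings give the last such factor, acted on by the factors which
follow it. So $M_\mach$ is a monoid with identity $\epsilon$. Put
$z = (0,0,c_0)$.

\begin{proposition}\label{prop_automatic}
The language
$$L = A^* \ \cup \ z s^* a^* \# \Gamma^* \ \cup \ z s^+ a^* \# C d \ \cup \ \lbrace \top, \bot \rbrace$$
is an automatic cross-section for $M_\mach$ over the alphabet
$A \cup \lbrace z, \top, \bot \rbrace$. Automata for this structure can be
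computed from $\mach$.
\end{proposition}
\begin{proof}
By rules (1) and (2), the word $z s^k a^m$ represents $(k,m,\tau^m(c_0))$. By
rules (3)--(5) it follows that
$$\overline{z s^k a^m \# u} = [k,m,u] \quad \text{and} \quad
\overline{z s^{k+1} a^m \# c d} = (k,m,c)$$
for $u \in \Gamma^*$ and $c \in C$. Hence the regular language $L$ maps
bijectively onto $M_\mach$, and $L_=$ is the diagonal relation on $L$.

Right multiplication by $z$, $\top$ or $\bot$ is a constant map, so the
corresponding relations are synchronous. A letter $y \in A$ takes each
$w \in A^*$ to $wy$. On the remaining words of $L$, rules (1)--(6) give
respectively the pairs
$$
\begin{array}{ll}
(z s^{k+1} \# c_0 d, \ z s^{k+2} \# c_0 d), &
(z s^{k+1} a^m \# c d, \ z s^{k+1} a^{m+1} \# \tau(c) d),\\[2pt]
(z s^{k+1} a^m \# c d, \ z s^{k} a^m \#), &
(z s^k a^m \# u, \ z s^k a^m \# ug),\\[2pt]
(z s^{k+1} a^m \# c, \ z s^{k+1} a^m \# c d), \quad &
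(z s^{k+1} a^m \# c d, \ \top) \text{ with $|c|$ even}.
\end{array}
$$
Each of these six families is synchronous. For the second, an automaton reads
the common prefix $z s^{k+1} a^m$, and then runs the automaton for $\tau$ with
a delay of one letter on one tape. For the third, it compares the two words
with a delay of one letter, and then reads $cd$ against padding. The other
four are immediate. The words of $L \setminus A^*$ to which no rule for $y$
applies form a regular language, and are all taken to $\bot$. So
$L_{\overline{y}}$ is synchronous. Every step is effective.
\end{proof}

The word $z s^k a^m$ is a prefix of a normal form, but to find its own normal
form one must run the machine for $m$ steps. This is harmless if the
computation is eventually periodic.

\begin{proposition}\label{prop_finiteorbit}
If $\lbrace \tau^m(c_0) \mid m \in \BN_0 \rbrace$ is finite, then $M_\mach$ is
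prefix-automatic.
\end{proposition}
\begin{proof}
We have $\Pre(L) = L \cup z s^* a^*$. Hence $L'_=$ consists of the diagonal
relation on $L$ and the pairs
$$(z s^k a^m, \ z s^{k+1} a^m \# \tau^m(c_0) d).$$
A finite automaton can keep track of $\tau^m(c_0)$ while it reads $a^m$, so
this relation is synchronous.
\end{proof}

\section{Failure of prefix closure}\label{sec_failure}

We now show that a sufficiently irregular computation cannot be avoided by
changing the automatic structure. Call a machine \textit{restless} if, for
every $c \in C$, the sequence of lengths
$|c|, |\tau(c)|, |\tau^2(c)|, \dots$ contains arbitrarily long runs of even
numbers and arbitrarily long runs of odd numbers.

\begin{proposition}\label{prop_restless}
If $\mach$ is restless, then $M_\mach$ is not prefix-automatic.
\end{proposition}
\begin{proof}
Suppose that it is. By Proposition~\ref{prop_bounded}, there is a
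prefix-closed automatic structure $(B,P)$ for $M_\mach$ in which every element
has only finitely many representatives. Fix a deterministic automaton for $P$,
with $n$ states. Choose $\lambda \geq 1$ to bound the length of every word of
$A^*$, and the height of every running or loading state, which is represented
by a letter of $B$.

\medskip
\noindent
{\bf Claim 1.} There are words $u,v \in B^*$ such that $uv^j \in P$ for all
$j \in \BN_0$, the element $\overline{u}$ is a running or loading state, and
$\overline{v}$ is a word of $A^*$ which contains $a$ but neither $s$ nor $t$.

\medskip
Take a word of $P$ representing $(0,(n+1)\lambda,c_0)$. At least one of its
letters represents an element of $X$. Write the word as $w b_1 \dots b_q$,
where $w$ ends with the last such letter, and let $x_i \in X$ be the element
represented by $w b_1 \dots b_i$. Then $x_0$ is the element represented by the
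last letter of $w$, and $x_i = x_{i-1} \cdot \overline{b_i}$.

No running state can be reached from $\top$ or $\bot$, so every $x_i$ is a
running or loading state. The height of $x_0$ is at most $\lambda$. The height
of $x_i$ exceeds that of $x_{i-1}$ by the number of occurrences of $a$ in
$\overline{b_i}$, which is at most $\lambda$. Hence the $x_i$ have at least
$n+1$ different positive heights. So there are $i < i'$ such that $x_i$ and
$x_{i'}$ have different positive heights, and the corresponding prefixes lead
to the same state of the automaton.

Put $u = w b_1 \dots b_i$ and $v = b_{i+1} \dots b_{i'}$. Since $P$ is
prefix-closed, we have $u \in P$, and hence $uv^j \in P$ for all $j$. The word
$\overline{v}$ raises the height, so it contains $a$. It contains neither $s$
nor $t$, since these letters take every state of positive height to $\top$ or
$\bot$. This proves Claim~1.

\medskip
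\noindent
{\bf Claim 2.} We have $\overline{v} = a^p$ for some $p \geq 1$, and
$\overline{u}$ is a running state.

\medskip
Since $\bot$ has only finitely many representatives, we cannot have
$\overline{u} \cdot \overline{v}^{\,j} = \bot$ for all large $j$. If
$\overline{v}$ contained $d$ then this would happen, because each $d$ costs a
credit and only $s$ supplies credit. So $\overline{v}$ does not contain $d$.

Suppose next that $\overline{v}$ contains $\#$ or a letter of $\Gamma$. After
this letter we are in a loading state or at $\bot$, and without $d$ we never
return to a running state. The next occurrence of $a$ therefore leads to
$\bot$. Thus $\overline{u} \cdot \overline{v}^{\,j} = \bot$ for all
$j \geq 2$, which is again impossible. Hence $\overline{v} = a^p$. Since $a$
takes every loading state to $\bot$, the state $\overline{u}$ is running. This
proves Claim~2.

\medskip
Write $\overline{u} = (k,m,c)$, so that $uv^j$ represents
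$(k,m+pj,\tau^{pj}(c))$. The language
$$R = \lbrace w \in P \mid \overline{w}\, t = \top \rbrace$$
is regular, being the preimage under $P_t$ of a representative of $\top$.
Hence the set of $j$ with $uv^j \in R$ is ultimately periodic. But by rule (6)
this is the set of $j$ for which $|\tau^{pj}(c)|$ is even. Since $\mach$ is
restless, both this set and its complement contain arbitrarily long intervals,
which is a contradiction.
\end{proof}

\begin{theorem}\label{thm_counter}
There is an automatic monoid which is not prefix-automatic. In particular, it
has no prefix-closed automatic structure over any finite generating set,
whether or not uniqueness is required.
\end{theorem}
\begin{proof}
Let $C = \lbrace 0,1 \rbrace^*$, let $c_0 = \epsilon$, and let $\tau(c)$ be
the successor of $c$ in the shortlex order. The graph of $\tau$ is
synchronous. For each $n > |c|$, the orbit of $c$ has length $n$ for $2^n$
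consecutive steps, so this machine is restless. Now apply
Propositions~\ref{prop_automatic} and~\ref{prop_restless}.
\end{proof}

The same example serves for semigroups, where representatives are required to
be non-empty. To see that it is automatic as a semigroup, replace the empty
word in $L$ by a new letter representing the identity. Conversely, adjoining
the empty word to a semigroup automatic structure closed under non-empty
prefixes gives a prefix-closed automatic structure in our sense.

\section{Constructing prefix-closed cross-sections}\label{sec_positive}

In this section we show that uniqueness presents no further obstacle. Let $M$
be a prefix-automatic monoid, and fix a prefix-closed automatic structure
$(A,P)$ in which each element has at most $r$ representatives, as given by
Proposition~\ref{prop_bounded}. Write $u \equiv v$ for $(u,v) \in P_=$. By
Proposition~\ref{prop_standard}(ii), there is an $\ell \geq 1$ such that the
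lengths of equivalent words differ by less than $\ell$.

We cannot simply discard redundant representatives, since they may be needed
as prefixes of other words. Instead we group letters into longer generators,
choosing the ends of the groups so that competing words never stop at the same
element.

\subsection{Colouring rival words}

Call words $x, x' \in P$ \textit{rivals} if they are distinct, have the same
length, and satisfy $xv \equiv x'v'$ for some words $v,v'$ with $|v| = |v'|$.
This relation is symmetric and synchronous. Notice that if $x$ and $x'$ are
rivals, then so are their prefixes of any given length, provided that these
are distinct.

\begin{lemma}\label{lemma_degree}
There is a constant $\Delta$ such that no word has more than $\Delta$ rivals.
\end{lemma}
\begin{proof}
Take a deterministic automaton for $P_=$. For each state $q$ from which some
pair of words of equal length leads to acceptance, fix such a pair
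$(v_q, v'_q)$. If $x'$ is a rival of $x$, then $(x,x')$ leads to one of these
states $q$, and $x v_q \equiv x' v'_q$. Given $x$ and $q$, this leaves at most
$r$ possibilities for $x'$.
\end{proof}

The next lemma gives a regular colouring of the graph of rivals, in the sense
of \cite{Barcelo23}. The idea of recording where a word first differs from its
neighbour comes from the colouring algorithm of Cole and Vishkin
\cite{Cole86}.

\begin{lemma}\label{lemma_colour}
There is a partition of $P$ into finitely many regular languages, none of
which contains a pair of rivals.
\end{lemma}
\begin{proof}
Let $1 \leq i \leq \Delta$. If $x$ has at least $i$ rivals, let $f_i(x)$ be
the longest common prefix of $x$ and its $i$th rival in lexicographic order.
This is a proper prefix of $x$; let $g_i(x)$ be the letter which follows it in
$x$. The partial map $f_i$ has a synchronous graph. Define
$\chi_i : P \to \lbrace 0,1 \rbrace$ recursively by
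$$\chi_i(x) = \begin{cases}
1 - \chi_i(f_i(x)) &\text{ if $f_i(x)$ is defined,}\\
0 &\text{ otherwise.}
\end{cases}$$

The fibres of $\chi_i$ are regular. Indeed, the graph of $f_i$ may be viewed
as a regular language of words with a marked prefix. So by
Proposition~\ref{prop_standard}(iv), the statement that $f_i$ takes one given
prefix of $x$ to another can be expressed in monadic second-order logic. Hence
so can the statement that there is a labelling of the prefixes of $x$ which
obeys the recursion and gives $x$ the label $1$. Put
$\chi = (\chi_1, \dots, \chi_\Delta)$.

We claim that, whenever $f_i(x)$ and $f_j(x)$ are both defined,
\begin{equation}\tag{$*$}
\chi(f_i(x)) = \chi(f_j(x)) \quad \text{implies} \quad f_i(x) = f_j(x).
\end{equation}
Suppose, without loss of generality, that $f_j(x)$ is a proper prefix of
$p = f_i(x)$. Let $p'$ be the prefix of length $|p|$ of the $j$th rival of
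$x$. Then $p' \neq p$, so $p'$ is a rival of $p$, say the $e$th. The longest
common prefix of $p$ and $p'$ is $f_j(x)$. Thus $f_e(p) = f_j(x)$, and so
$\chi_e$ takes different values on $f_i(x)$ and $f_j(x)$. This proves $(*)$.

Now colour $x$ by the list of pairs $(\chi(f_i(x)), g_i(x))$, where $i$ runs
from $1$ to the number of rivals of $x$. There are finitely many colours, and
each colour class is regular. Suppose that $x$ and $x'$ have the same colour,
that $x'$ is the $i$th rival of $x$, and that $x$ is the $j$th rival of $x'$.
Then $f_i(x) = f_j(x')$, the word $f_i(x')$ is defined, and
$$\chi(f_i(x')) = \chi(f_i(x)) = \chi(f_j(x')).$$
By $(*)$ we get $f_i(x') = f_j(x') = f_i(x)$. So $g_i(x)$ and $g_i(x')$ are the
letters of $x$ and $x'$ which follow their longest common prefix. These
letters differ, contradicting the equality of the colours.
\end{proof}

\subsection{Choosing the generators}

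Number the classes of Lemma~\ref{lemma_colour} as $0, \dots, h-1$, with
$\epsilon$ in class $0$, and let $\kappa(x)$ be the number of the class of
$x$. Put $N = h\ell$, and write $u[n]$ for the prefix of $u$ of length $n$. A
word $u \in P$ is a \textit{station of level $j$} if $|u| \geq jN$ and
$$|u| = jN + \ell\, \kappa(u[jN]).$$

The stations form a regular language. A station of level $j$ has length less
than $(j+1)N$, and the only station of level $0$ is $\epsilon$. Among the
prefixes of a word $w \in P$ there is at most one station of level $j$, and
there is exactly one if $|w| \geq (j+1)N$. In particular, a station $u$ of
level $j \geq 1$ has a unique prefix $u^-$ which is a station of level $j-1$.
This is a proper prefix of $u[jN]$.

\begin{lemma}\label{lemma_stations}
Equivalent stations $u$ and $u'$ have the same level. If this level is
positive, then $u^- = (u')^-$.
\end{lemma}
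\begin{proof}
The lengths of $u$ and $u'$ are multiples of $\ell$ which differ by less than
$\ell$, so they are equal. Hence $u$ and $u'$ have the same level $j$, and
$\kappa(u[jN]) = \kappa(u'[jN])$. If $u[jN]$ and $u'[jN]$ were distinct then
they would be rivals, contrary to the choice of $\kappa$. So they are equal,
and the result follows.
\end{proof}

\begin{theorem}\label{thm_equivalence}
For a monoid $M$, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is prefix-automatic;
\item[(ii)] $M$ has a prefix-closed automatic structure;
\item[(iii)] $M$ has a prefix-closed automatic cross-section.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i), and retain the
notation of this section. Let $B$ have one letter $\langle v \rangle$,
representing $\overline{v}$, for each word $v \in A^*$ with $0 < |v| < 2N$.

We define a word $\sigma(u) \in B^*$ for each station $u$, by induction on the
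level. Put $\sigma(\epsilon) = \epsilon$. If $u$ has positive level, consider
the lexicographically least station equivalent to $u$. By
Lemma~\ref{lemma_stations} it has the form $u^- v$, where $0 < |v| < 2N$. Put
$$\sigma(u) = \sigma(u^-) \langle v \rangle.$$
By induction, $\sigma(u)$ represents $\overline{u}$. By
Lemma~\ref{lemma_stations}, equivalent stations have the same image under
$\sigma$.

Call $w \in P$ a \textit{terminus} if it is equivalent to no station, and is
shortlex least in its equivalence class. The termini form a regular language.
Write a terminus as $w = uv$, where $u$ is its longest prefix which is a
station. If $u$ has level $j$ then $jN < |w| < (j+2)N$, so $0 < |v| < 2N$. Put
$\sigma(w) = \sigma(u) \langle v \rangle$; this word represents
$\overline{w}$.

Let $S$ be the set of stations and termini, and let $K = \sigma(S)$. An
element of $M$ is represented either by some stations, all having the same
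image under $\sigma$, or else by exactly one terminus. Hence $K$ maps
bijectively onto $M$. Deleting the last letter of a non-empty word of $K$
leaves the image of a station, so $K$ is prefix-closed.

It remains to show that $(B,K)$ is an automatic structure. For each $b \in B$,
the set of $w \in S$ such that $\sigma(w)$ ends in $b$ is first-order
definable from synchronous relations, and so is regular. Hence a finite
automaton reading $w \in S$ can announce the letters of $\sigma(w)$ in order.
It announces one letter at the end of each non-empty prefix which is a
station, and one more at the end of $w$ if $w$ is a terminus. When the $j$th
letter is announced, the number of letters read lies between $(j-1)N$ and
$(j+1)N$. Moreover, $|w| < (|\sigma(w)|+1)N$. Thus an automaton which reads $w$
in blocks of length $N$ can check $\sigma(w)$ with bounded delay, and the
relation
$$\Sigma = \lbrace (\beta_N(w), \sigma(w)) \mid w \in S \rbrace$$
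is synchronous. In particular $K$ is regular. For each $m \in M$, the relation
$K_m$ is the composite of $\Sigma^{-1}$, the relation
$$\lbrace (\beta_N(w), \beta_N(w')) \mid (w,w') \in P_m \rbrace,$$
and $\Sigma$, in that order. It is therefore synchronous, by
Proposition~\ref{prop_standard}.
\end{proof}

As observed in \cite{Silva04}, right cancellativity ensures
prefix-automaticity. We include the short argument. Note that the following
corollary, like the theorem, allows a change of generating set.

\begin{corollary}
Every right cancellative automatic monoid has a prefix-closed automatic
cross-section.
\end{corollary}
\begin{proof}
Let $(A,L)$ be an automatic structure, and take a deterministic automaton for
$L$. For each state $q$ from which acceptance is possible, fix a word $w_q$
leading to acceptance. If $u \in \Pre(L)$ leads to $q$ and $v \in L$, then by
right cancellativity $\overline{u} = \overline{v}$ exactly if
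$(v, uw_q) \in L_{\overline{w_q}}$. Hence $L'_=$ is synchronous, and
Theorem~\ref{thm_equivalence} applies.
\end{proof}

\section{Undecidability of prefix closure}\label{sec_undec}

We finish with the corresponding uniform decision problem, in the setting of
\cite{Kambites05}. The instance is an \textit{interpreted} automatic
structure: it consists of the automata, together with a normal form for each
generator.

\begin{theorem}
There is no algorithm for the following problem:

\textbf{Instance:} an interpreted automatic cross-section for a monoid $M$;

\textbf{Problem:} decide whether $M$ satisfies the equivalent conditions of
Theorem~\ref{thm_equivalence}.
\end{theorem}
\begin{proof}
Let $T$ be a deterministic Turing machine whose tape is infinite to the right,
and which never attempts to move off the left end. We construct a machine
$\mach$ which repeatedly runs $T$ on the blank tape against a timer.

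A word of $C$ has some length $n \geq 1$, and has two tracks. The first track
has exactly one marked cell, the \textit{timer}. The second holds $n$ tape
symbols, exactly one of which also carries a state of $T$. Let $e_n$ be the
word of length $n$ with the timer in the first cell, and with the initial
configuration of $T$ on a blank tape in the second track. Put $c_0 = e_1$. For
$c \in C$ of length $n$, define $\tau(c)$ as follows.
\begin{itemize}
\item[(i)] If the timer is not in the last cell, move it one cell to the
right, and perform one step of $T$ on the second track. The second track is
left unchanged if $T$ has halted, or if its head would leave the $n$ cells.
\item[(ii)] If the timer is in the last cell, put $\tau(c) = e_n$ if the
second track shows that $T$ has halted, and $\tau(c) = e_{n+1}$ otherwise.
\end{itemize}
The language $C$ is regular and the graph of $\tau$ is synchronous. Automata
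for both can be computed from $T$.

In $n-1$ steps from its initial configuration, the head of $T$ stays within
the first $n$ cells. Hence the words $e_n, \tau(e_n), \dots, \tau^{n-1}(e_n)$
all have length $n$, and
$$\tau^n(e_n) = \begin{cases}
e_n &\text{ if $T$ halts on the blank tape within $n-1$ steps,}\\
e_{n+1} &\text{ otherwise.}
\end{cases}$$

If $T$ halts, then the orbit of $c_0$ is finite, so $M_\mach$ is
prefix-automatic by Proposition~\ref{prop_finiteorbit}. Suppose that $T$ does
not halt. The orbit of any $c \in C$ reaches some $e_n$, and thereafter has
length $n'$ for $n'$ consecutive steps, for each $n' \geq n$ in turn. So
$\mach$ is restless, and $M_\mach$ is not prefix-automatic by
Proposition~\ref{prop_restless}.

By Proposition~\ref{prop_automatic} we can compute an automatic cross-section
for $M_\mach$ from $T$. The generator $z$ has normal form $z s \# c_0 d$, and
every other generator is its own normal form. An algorithm for the stated
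problem would therefore solve the halting problem on the blank tape.
\end{proof}

An automatic monoid need not be finitely presented, and we have made no such
claim for the monoids $M_\mach$. This leaves the following question.

\begin{question}
Is every finitely presented automatic monoid prefix-automatic?
\end{question}

\end{document}
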